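\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\map}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\mathsf{#1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\epsilon}
\def\>{\rangle}
\def\<{\langle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{The exact memory cost of compressing quantum clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ensemble of $n$ identically prepared quantum clocks can be stored in about $(1/2)\log n$ qubits. We determine the optimal cost through its additive constant, as a function of the trace-distance error $\eps$. For every finite-dimensional clock with a known initial state, pure or mixed, the cost is $(1/2)\log n+(k-1/2)\log\ln(1/\eps)+\log C+o(1)$, where the integer $k$ and the constant $C$ are explicit, and $k=1$ for qubits. To leading order only $(1/2)\log(1/\eps)$ qubits of this memory have to be quantum, and no amount of classical memory lowers that number. If the spectrum of the state is unknown, each free eigenvalue adds $(1/2)\log(n/\eps)+O(1)$ bits. All three statements come with matching converses and hold for every vanishing error $\eps\ge n^{-1/6}$.
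\end{abstract}

\section{Introduction.}

A quantum clock records the elapsed time in the state of many identical particles. To pause such a clock, or to pass its reading coherently through a network, one has to move this state into a memory \cite{stopwatch}. Yang, Chiribella and Hayashi \cite{clocks} showed that $(1/2)\log n+\log\log n+1$ qubits suffice for $n$ qubit clocks, together with $(1/2+x)\log n$ classical bits, for any $x>0$, if the purity is unknown. They also proved a strong converse below $(1/2-\delta)\log n$, and asked how the results extend to larger dimensions. For generic qudit families, the protocols of \cite{population} use $(1/2+\delta)\log n$ (qu)bits per parameter. Only $\delta\log n$ of them are qubits, although a purely classical memory is insufficient. The leading cost for classical families was found in \cite{classical}. Recently Hayden, Maloney, Wang and Yang \cite{qmdl,free} obtained the additive constant for a different family, in which the spectrum is known and the whole eigenbasis is unknown. Their converse rests on the irreducibility of a group action, which a one-parameter time evolution lacks. For clocks, therefore, upper and lower bounds were known to agree only in the leading term.

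Here we find the optimal memory for clocks of any finite dimension, with any Hamiltonian and any known initial state, up to a vanishing number of qubits. Compared with \cite{clocks}, both overheads $\log\log n$ and $x\log n$ are replaced by functions of the error alone, and we prove these functions optimal. Compared with \cite{population}, we drop the genericity assumption on a known state and determine how many qubits are indispensable. In contrast to \cite{qmdl}, the cost contains a term that diverges as the error vanishes. Its coefficient counts the distinct eigenvalue ratios of the state that are coupled by the Hamiltonian. The main new tool is a rigidity lemma for channels that nearly preserve a line of displaced thermal states. Its bound is linear in the error up to logarithms, and this linearity is what fixes the constant.

\section{Main result.}

A \emph{clock} is a family of states on $\mathbb C^d$,
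\begin{align}\label{clock}
\rho_t=e^{-itH}\rho\, e^{itH},\qquad t\in[0,T),
\end{align}
where $[H,\rho]\ne0$, and $T$ is finite and at most the period of $\rho_t$, if there is one. The energy levels need not be commensurate. A compressor is a pair of channels $(\map E,\map D)$, independent of $t$, into and out of a memory. It has error at most $\eps$ if
\begin{align}\label{error}
\sup_t\frac12\left\|\map D\circ\map E(\rho_t^{\otimes n})-\rho_t^{\otimes n}\right\|_1\le\eps .
\end{align}
Let $M_n(\eps)$ be the least memory dimension for which this is possible, counting classical and quantum registers together. Let $M^{\rm q}_n(\eps)$ be the least dimension of the quantum register when a classical register of any size is free. We write $\log$ for the binary logarithm and put $\Lambda:=\ln(1/\eps)$.

The answer involves the following data. Let $P_\lambda$ be the spectral projector of $\rho$ at $\lambda$, with $P_\lambda=0$ if $\lambda$ is not an eigenvalue. Let $q_1<\dots<q_k$ be the numbers $q\in[0,1)$ for which $\sum_{\lambda>0}P_\lambda HP_{q\lambda}\neq0$, and set
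\begin{align}
A_j:=\sum_{\lambda>0}P_\lambda HP_{q_j\lambda},\qquad
g_j:=\sqrt{(1-q_j)\Tr[\rho A_jA_j^\dag]},\qquad
\nu_j:=\frac{1+q_j^2}{1-q_j^2},\qquad v:=\sum_j\nu_jg_j^2 .
\end{align}
The equation
\begin{align}\label{secular}
\sum_{j=1}^k\frac{\nu_jg_j^2}{\nu_j^2-\mu^2}=0
\end{align}
has exactly one root $\mu_l$ in each interval $(\nu_l,\nu_{l+1})$. Define
\begin{align}\label{constant}
b_l:=\ln\frac{\mu_l+1}{\mu_l-1},\qquad
C:=\frac{2^{k-1}\,T\sqrt{v/\pi}}{\Gamma(k+1/2)\,b_1\cdots b_{k-1}} .
\end{align}

\begin{Theorem}\label{thm1}
Let $\eps=\eps_n\to0$ with $\eps\ge n^{-1/6}$. For every clock (\ref{clock}),
\begin{align}
M_n(\eps)&=(C+o(1))\,\sqrt n\,\Lambda^{k-1/2},\label{total}\\
\log M^{\rm q}_n(\eps)&=\tfrac12\log(1/\eps)+O(\log\Lambda).\label{quantum}
\end{align}
A single compressor attains both values.
\end{Theorem}

Pure states have $k=1$, and generic mixed states have $k=d(d-1)/2$. The qubit clocks of \cite{clocks} have $H=-|1\>\<1|$, $T=2\pi$, and an eigenvalue $p\in(1/2,1]$ with eigenvector $\sqrt s|0\>+\sqrt{1-s}|1\>$, where $0<s<1$. For them $k=1$, and Eq.~(\ref{total}) reads
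\begin{align}\label{qubit}
\log M_n(\eps)=\tfrac12\log n+\tfrac12\log\ln\tfrac1\eps+\tfrac12\log\left[16\,s(1-s)\left(p^2+(1-p)^2\right)\right]+o(1).
\end{align}

Next let $\rho=\sum_i\lambda_i|i\>\<i|$ have a known eigenbasis and an unknown spectrum $\lambda$, which ranges over a closed $(d-1)$-dimensional ball $\set L$ in the probability simplex. We assume that on $\set L$ one has $\lambda_1>\dots>\lambda_d>0$ and the ratios $\lambda_j/\lambda_i$, $i<j$, are distinct. Then $k\ge1$ is the number of pairs $i<j$ with $\<i|H|j\>\ne0$. The supremum in (\ref{error}) now runs over $t$ and $\lambda$.

\begin{Theorem}\label{thm2}
Let $\eps=\eps_n\to0$ with $\eps\ge n^{-1/6}$. For unknown spectrum,
\begin{align}
\log M_n(\eps)=\frac d2\log n+\frac{d-1}2\log\frac1\eps+\left(k-\frac12\right)\log\Lambda+O(1).
\end{align}
\end{Theorem}

In particular, qubit clocks can be compressed with vanishing error if and only if the memory size exceeds $(1/2)\log n$ (known $p$) or $\log n$ (unknown $p$ in a compact interval of $(1/2,1)$) by a diverging amount, however slowly it diverges. The second amount also suffices in the setting of \cite{clocks}, where the error must vanish for each $p\in(1/2,1]$ separately. Indeed, one can let the interval grow slowly with $n$, and single out $p=1$ by testing for the symmetric subspace, a test that any fixed $p<1$ passes with exponentially small probability.

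\section{Clock compressors.}

We first reduce the clocks to a Gaussian model and find a small subspace that carries it. We then describe the compressors and bound their error. Throughout, $\tO(x)$ means $O(\Lambda^c x)$ for some constant $c$. Implicit constants depend only on the clock and on quantities declared fixed. In the setting of Theorem~\ref{thm2} they are uniform on $\set L$, since $q_j$, $g_j$ and $b_l$ are continuous on this compact set.

Consider $k$ bosonic modes with annihilation operators $a_j$, and let
\begin{align}
\Phi:=\bigotimes_j(1-q_j)\,q_j^{a_j^\dag a_j},\qquad G:=\sum_jg_j(a_j+a_j^\dag),\qquad\Phi_u:=e^{-iuG}\Phi e^{iuG},
\end{align}
where $q_j=0$ gives the vacuum. The subscript $u$ denotes the same displacement for any state of the modes. We have
\begin{align}\label{kms}
a_j\Phi=q_j\Phi a_j,\qquad a_j\sqrt\Phi=\sqrt{q_j}\sqrt\Phi\,a_j,\qquad A_j\rho=q_j\rho A_j .
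\end{align}
Call an operator \emph{linear} if it is a linear combination of the $a_j$ and $a_j^\dag$. Let $\Pi$ project onto total excitation number at most $\Lambda^2$. Since $\Phi$ has geometric tails, for $X=I$ and for every fixed linear $X$,
\begin{align}\label{cutoff}
\rank\Pi,\ \|X\Pi\|=\tO(1),\qquad \|X(I-\Pi)\sqrt\Phi\|_2,\ \|(I-\Pi)X\sqrt\Phi\|_2=O(\eps^2).
\end{align}

The next lemma is a form of quantum local asymptotic normality \cite{lan}. Yamaguchi and Tajima \cite{exchange} established it for arbitrary unitary orbits by means of an exchange unitary, and we use the same device. We include a proof because we need an explicit rate, one mode per eigenvalue ratio, and tolerance to an unknown spectrum. Let $\map G_x$ denote the normal law on $\mathbb R^{d-1}$ with mean $x$ and identity covariance.

\begin{Lemma}\label{lem-lan}
There are channels $\map T$ and $\map S$, independent of $u$, such that
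\begin{align}
\|\map T(\rho_{u/\sqrt n}^{\otimes n})-\Phi_u\|_1,\ \ \|\map S(\Phi_u)-\rho_{u/\sqrt n}^{\otimes n}\|_1=O\left((1+|u|)^3/\sqrt n\right).
\end{align}
For unknown spectrum, fix $\lambda^0\in\set L$ and write the first $d-1$ entries of $\lambda\in\set L$ as $\lambda^0+\Sigma^{1/2}x/\sqrt n$, where $\Sigma_{ij}=\lambda^0_i\delta_{ij}-\lambda^0_i\lambda^0_j$. The statement then holds with channels independent of $(u,x)$, with $\map G_x\otimes\Phi_u$ in place of $\Phi_u$, and with error $O((1+|u|+|x|)^3/\sqrt n)$. Here $\Phi_u$ is built from $\lambda^0$.
\end{Lemma}

\begin{proof}
For an operator $Y$ on $\mathbb C^d$, let $\widehat Y$ be $n^{-1/2}$ times the sum of its copies on the $n$ systems. Put
\[
B:=\sum_j(a_j^\dag\widehat A_j-a_j\widehat A_j^{\,\dag})/g_j,\qquad \omega:=\Phi\otimes\rho^{\otimes n},\qquad U_\theta:=e^{-iw_1G}\otimes e^{-iw_2\widehat H},
\]
with $w_1=u\cos\theta$ and $w_2=u\sin\theta$. Vectors with finitely many excitations are analytic for $B$, so $e^{\theta B}$ is unitary. We have $H=H_0+\sum_j(A_j+A_j^\dag)$ with $H_0=\sum_\lambda P_\lambda HP_\lambda$. Both $\widehat H_0$ and, by (\ref{kms}), $B$ commute with $\omega$.

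The $\theta$-derivative of $e^{\theta B}U_\theta\,\omega\,U_\theta^\dag e^{-\theta B}$ is unitarily equivalent to $[\Xi,\omega]$, where $\Xi=U_\theta^\dag BU_\theta+iw_2G-iw_1\widehat H$. Let $t=w_2/\sqrt n$ and $Y_j:=e^{itH}A_je^{-itH}-A_j+itg_j^2$. Conjugation by $U_\theta$ sends $a_j$ to $a_j-iw_1g_j$, and $\widehat A_j$ to $\widehat A_j-iw_2g_j^2+\widehat Y_j$. Substituting gives
\begin{align}\label{Xi}
\Xi=B-iw_1\widehat H_0+\Xi_1,\qquad \Xi_1:=\sum_j\left[(a_j^\dag+iw_1g_j)\widehat Y_j-{\rm h.c.}\right]/g_j .
\end{align}
Since $\Tr(\rho[H,A_j])=-g_j^2$, we have $\|Y_j\|=O(|t|)$ and $\Tr[\rho Y_j]=O(t^2)$. Hence $\Tr[\rho^{\otimes n}\widehat Y_j^\dag\widehat Y_j]=O(t^2+nt^4)$, and likewise in the other order. Therefore
\[
\|[\Xi,\omega]\|_1\le2\|\Xi_1\sqrt\omega\|_2=O\left((1+|u|)^3/\sqrt n\right).
\]
Integrating over $\theta\in[0,\pi/2]$ shows that $e^{\pi B/2}$ maps $\Phi\otimes\rho_{u/\sqrt n}^{\otimes n}$ to $\Phi_u\otimes\rho^{\otimes n}$ within this error. Appending one factor, applying this unitary or its inverse, and discarding the other factor defines $\map T$ and $\map S$.

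For unknown spectrum the $A_j$ do not depend on $\lambda$, and we build $B$ with the values of $g_j$ at $\lambda^0$. Each summand of $B$ is rescaled by $1+O(|x|/\sqrt n)$ and still commutes with $\omega$. This adds $O(|u||x|/\sqrt n)$ to $\|\Xi_1\sqrt\omega\|_2$. Evaluating $\Phi$ and $\Phi_u$ at $\lambda^0$ instead of $\lambda$ costs $O((1+|u|)|x|/\sqrt n)$. The factor $\rho^{\otimes n}$ is now kept, and it is interconvertible with its multinomial counts. Add to the counts a uniform variable on the unit cube, which rounding removes again. The result is within $O(n^{-1/2})$ in total variation of the normal law with the mean and covariance of the counts \cite{ouimet}. An affine map takes that law to within $O(|x|/\sqrt n)$ of $\map G_x$.
\end{proof}

The optimal subspace turns out to be governed by the \emph{squared} state $\Psi:=\Phi^2/\Tr\Phi^2$. In $\Psi$, the quadratures $\xi_j=a_j+a_j^\dag$ and $\eta_j=-i(a_j-a_j^\dag)$ are uncorrelated and have variance $\nu_j$. Let $\nu={\rm diag}(\nu_j)$, and for $l=1,\dots,k-1$ define real vectors by
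\[
(\alpha_l)_j=\frac{c_l\,\mu_lg_j}{\nu_j^2-\mu_l^2},\qquad(\beta_l)_j=\frac{c_l\,\nu_jg_j}{\nu_j^2-\mu_l^2},
\]
with $c_l$ chosen so that $\alpha_l\cdot\beta_l=1$. Then $\nu\alpha_l=\mu_l\beta_l$ and $\nu\beta_l=\mu_l\alpha_l+c_lg$. Eq.~(\ref{secular}) gives $g\cdot\beta_l=0$ and, by partial fractions, $\alpha_l\cdot\beta_{l'}=0$ for $l\ne l'$. So the pairs $(\alpha_l\cdot\xi,\beta_l\cdot\eta)$ form $k-1$ independent thermal modes of variances $\mu_l$. They commute with $G$ and are uncorrelated with it. They also commute with $Q:=-(\nu g)\cdot\eta/(2v)$, and $[Q,G]=i$.

We may thus describe the $k$ modes by wave functions of $(y,m)$, where $y\in\mathbb R$ is the value of $G$, the vector $m\in\mathbb N_0^{k-1}$ lists the excitations of the new modes, and $Q=i\partial_y$. In $\Psi_u$, the observable $Q$ is Gaussian with mean $u$ and fixed variance, and $(y,m)$ has the density
\[
f(y,m)\propto e^{-h(y,m)},\qquad h(y,m):=\frac{y^2}{2v}+\sum_lb_lm_l .
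\]
Displacement multiplies the kernel of a state by $e^{-iu(y-y')}$. Fourier inversion therefore gives, in the weak sense,
\begin{align}\label{twirl}
\int_{\mathbb R}\Psi_u\,du=2\pi f,
\end{align}
where $f$ acts by multiplication. Let $\Vol(E):=\sum_m|\{y:h(y,m)\le E\}|$. Comparing the sum with an integral, we find for $E\to\infty$
\begin{align}\label{volume}
\Vol(E)=(1+o(1))\frac{\sqrt{2\pi v}\,E^{k-1/2}}{\Gamma(k+1/2)\,b_1\cdots b_{k-1}},\qquad\text{so that}\qquad\frac T{2\pi}\Vol(2\Lambda)=(C+o(1))\Lambda^{k-1/2}.
\end{align}

We divide $[0,T)$ into cells of length $2W/\sqrt n$ with centres $t_i$, where $W=(1+o(1))\Lambda^2/\sqrt\eps$ is chosen to make their number an integer. As $n^{-1/2}\le\eps^3$, the error in Lemma~\ref{lem-lan} is $o(\eps)$ whenever $|u|,|x|=O(W)$. Inside a cell we use the following refinement of the frequency projection of \cite{stopwatch,clocks}. Its proof is a time--bandwidth count in the spirit of \cite{landau}.

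\begin{Lemma}\label{lem-proj}
Fix $\gamma>0$ and let $E=(2+\gamma)\Lambda$. There is a projector $P$ of rank at most $(1+3\gamma+o(1))\,W\Vol(E)/\pi$ such that $\|(I-P)\Phi_u\|_1=o(\eps)$ uniformly in $|u|\le(1+\gamma)W$.
\end{Lemma}

\begin{proof}
Let $L=(1+3\gamma)W$. For $\ell\in\mathbb Z$, let $|\ell\>$ be the wave function of $Q$ that equals $e^{i\pi\ell Q/L}/\sqrt{2L}$ on $[-L,L]$ and vanishes elsewhere. There are $O(E^{k-1})$ vectors $m$ with $h(0,m)\le E$. For each of them define $y_m\ge0$ by $h(y_m,m)=E$. Let $P$ project onto the vectors $|\ell\>|m\>$ with $|\pi\ell/L|\le y_m+1$. Its rank is $(L/\pi)[\Vol(E)+O(E^{k-1})]$, as required.

Let $\Pi_E$ project onto $h\le E$. Let $\zeta=\zeta_0(Q/W)$, where $\zeta_0:\mathbb R\to[0,1]$ is smooth, equals $1$ on $[-1-2\gamma,1+2\gamma]$, and vanishes outside $[-1-3\gamma,1+3\gamma]$. The Fourier transform of $\zeta_0$ decays rapidly. So for every discarded $\ell$ and every fixed $N$,
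\[
\|\Pi_E\,\zeta|\ell\>|m\>\|^2=O\left([W(|\pi\ell/L|-y_m)]^{-N}\right).
\]
The vectors $|\ell\>|m\>$ span a space containing the range of $\zeta$. Summing over the discarded ones with $N$ large gives $\|(I-P)\zeta\Pi_E\|=O(\eps^2)$. Hence
\[
\|(I-P)\sqrt{\Psi_u}\|_2\le\|(I-\zeta)\sqrt{\Psi_u}\|_2+\|(I-\Pi_E)\sqrt{\Psi_u}\|_2+O(\eps^2).
\]
The first term is $e^{-\Omega(W^2)}$. The square of the second is the probability under $f$ that $h>E$, which is $\tO(e^{-E})$. As $\sqrt{\Psi_u}$ is a fixed multiple of $\Phi_u$, we get $\|(I-P)\Phi_u\|_2=\tO(\eps^{1+\gamma/2})$. Finally, inserting $e^{-iuG}\Pi e^{iuG}$ on the right and using (\ref{cutoff}),
\[
\|(I-P)\Phi_u\|_1\le\sqrt{\rank\Pi}\,\|(I-P)\Phi_u\|_2+O(\eps^2)=o(\eps).\qedhere
\]
\end{proof}

We also need a rough estimate of the parameters. By compactness and $[H,\rho]\ne0$, we have $\|\rho_t-\rho_{t'}\|_1=\Omega(|t-t'|)$, where times are taken modulo $T$ if $T$ is the period. Measure $n_0$ copies with a fixed informationally complete POVM, and choose the parameter whose outcome distribution is closest to the empirical one. Hoeffding's inequality gives
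\begin{align}\label{estimate}
\mathbf{Prob}\left[|\hat t-t|>\Lambda/\sqrt{n_0}\right]=e^{-\Omega(\Lambda^2)}.
\end{align}
The same holds for the pair $(t,\lambda)$, since the spectrum is a Lipschitz function of the state.

\medskip
\noindent{\bf Description of the compressors.}
We borrow from \cite{population} the idea of measuring a small fraction of the copies and compensating for the loss with an amplifier. Let $n_0=\lceil\eps n/\Lambda\rceil$ and $n_1=n-n_0$. For known spectrum the protocol is as follows.
\begin{itemize}
\item {\em Encoder.} Estimate $t$ from $n_0$ copies, and record classically the index $i$ of the cell containing $\hat t$. Rotate the other $n_1$ copies by $e^{it_iH}$ and apply $\map T$. Then apply $\sigma\mapsto P\sigma P+\Tr[(I-P)\sigma]\sigma_0$, where $\sigma_0$ is a fixed state on the range of $P$. This range is the quantum register.
\item {\em Decoder.} Apply the quantum-limited amplifier of gain $n/n_1$ to each mode. Apply the channel $\map S$ for $n$ copies, and rotate each copy by $e^{-it_iH}$.
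\end{itemize}
For unknown spectrum, we also divide $\set L$ into $O((\sqrt n/W)^{d-1})$ cells of diameter at most $W/\sqrt n$, each with a reference point $\lambda^0$. Let $\Delta=c\sqrt\eps$ with a small constant $c$.
\begin{itemize}
\item {\em Encoder.} Record the cells of both estimates, and process the modes as above, using the data of $\lambda^0$. Multiply the classical output of $\map T$ by $\sqrt{n/n_1}$. Record the nearest point of $\Delta\mathbb Z^{d-1}$ in a centred cube whose side is a large constant times $W$.
\item {\em Decoder.} Add to each coordinate of the recorded point two independent uniform variables on $[-\Delta/2,\Delta/2]$. Use the result as the classical input of $\map S$, and otherwise proceed as above.
\end{itemize}

\medskip
\noindent{\bf Error analysis.}

\begin{Lemma}\label{lem-direct}
For large $n$ both compressors have error at most $\eps$, and they attain the upper bounds in Theorems~\ref{thm1} and~\ref{thm2}.
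\end{Lemma}

\begin{proof}
Let $u=\sqrt n(t-t_i)$. Since $\Lambda\sqrt{n/n_0}=o(W)$, Eq.~(\ref{estimate}) gives $|u|\le(1+\gamma)W$ except with probability $o(\eps)$. In that case, Lemmas~\ref{lem-lan} and~\ref{lem-proj} show that the quantum register holds $\Phi_{u\sqrt{n_1/n}}$ up to $o(\eps)$. An amplifier of gain $\kappa$ multiplies the displacement of a thermal state by $\sqrt\kappa$ and changes its thermal occupation from $\bar n$ to $\kappa\bar n+\kappa-1$ \cite{population}. Here $\kappa-1=O(\eps/\Lambda)$, so the output is within $o(\eps)$ of $\Phi_u$. By Lemma~\ref{lem-lan} the total error is $o(\eps)$.

The memory dimension is
\[
\frac{T\sqrt n}{2W}\,\rank P\le(1+3\gamma+o(1))\frac{T\sqrt n}{2\pi}\Vol((2+\gamma)\Lambda),
\]
and the quantum register has dimension $\rank P=\tO(\eps^{-1/2})$. Letting $\gamma$ tend to zero slowly and using (\ref{volume}) gives the upper bounds in Theorem~\ref{thm1}.

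For unknown spectrum, $|x|=O(W)$ except with probability $o(\eps)$. The rescaled classical variable then has a law within $o(\eps)$ of $\map G_x$, and it leaves the cube with probability $o(\eps)$. In each coordinate, rounding and adding the noise replace the Gaussian density by the piecewise linear interpolation of its averages over the grid intervals (a smoothing also used in \cite{carter}). By Taylor's theorem the $L^1$ error is $O(\Delta^2)$, which is below $\eps/2$ for small $c$. The memory dimension is
\[
O\left((\sqrt n/W)^d\cdot(W/\Delta)^{d-1}\cdot W\Lambda^{k-1/2}\right)=O\left(n^{d/2}\eps^{-(d-1)/2}\Lambda^{k-1/2}\right).\qedhere
\]
\end{proof}

\section{Converse of clock compression.}

Counting distinguishable times, as in \cite{clocks}, yields only $M_n=\Omega(\sqrt n)$. We show that an accurate compressor must also transmit coherently certain states far in the tails of the clock state. The key is the next lemma, a quantitative version of the Koashi--Imoto theorem \cite{ki} for the family $\Phi_u$. A different quantitative version, for irreducible orbits of compact groups, appears in \cite{qmdl}.

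\begin{Lemma}[Rigidity]\label{lem-rigid}
Let $\map N$ be a channel on the $k$ modes, with Stinespring isometry $V$. Suppose that $\|\map N(\Phi_u)-\Phi_u\|_1\le3\eps$ for $|u|\le U+1$. Then there is a unit vector $e$ of the environment such that, with $K:=(I\otimes\<e|)V$,
\begin{align}
\|V\sqrt\Phi-\sqrt\Phi\otimes|e\>\|_2&=\tO(\sqrt\eps),\label{rigid1}\\
\|(K-I)\Phi_u\|_2&=\tO\left((1+u^2)\eps\right)\qquad(|u|\le U).\label{rigid2}
\end{align}
The implicit constants do not depend on $U$ or $\map N$.
\end{Lemma}

\begin{proof}
We shall use the following gap inequality twice. For $\kappa_j\in[0,1)$, and for a Hilbert--Schmidt operator $Z$ from the modes to the modes and an auxiliary space,
\begin{align}\label{gap}
\min_{e'}\Big\|Z-\Big(\bigotimes_j\kappa_j^{a_j^\dag a_j}\Big)\otimes|e'\>\Big\|_2^2\le\sum_j\frac{\|a_jZ-\kappa_jZa_j\|_2^2+\|Za_j^\dag-\kappa_ja_j^\dag Z\|_2^2}{1-\kappa_j^2}.
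\end{align}
To see this, view $Z$ as a vector of $2k$ modes and the auxiliary space. The maps $Z\mapsto a_jZ-\kappa_jZa_j$ and $Z\mapsto Za_j^\dag-\kappa_ja_j^\dag Z$, divided by $\sqrt{1-\kappa_j^2}$, are the annihilation operators after two-mode squeezing. Their vacuum is proportional to $\bigotimes_j\kappa_j^{a_j^\dag a_j}$. Eq.~(\ref{gap}) says that their total number operator is at least $1$ on the complement of the vacuum.

\smallskip
\noindent{\em Step 1: $V$ nearly commutes with linear operators.}
Let $\Phi':=-i[G,\Phi]$. Since $G$ is Gaussian in $\Phi$, the $\ell$-th derivative of $u\mapsto\map N(\Phi_u)-\Phi_u$ has trace norm at most $(c\sqrt\ell)^\ell$ for a constant $c$. Its Taylor polynomial of degree $\ell=\lceil\Lambda\rceil$ therefore has norm $O(\eps)$ on $[-1,1]$. Bernstein's inequality bounds the derivative at $0$ of such a polynomial by $\ell$ times its maximum on $[-1,1]$. Thus
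\begin{align}\label{derivative}
\|\map N(\Phi')-\Phi'\|_1=\tO(\eps).
\end{align}
For $r>0$ define
\[
X_r:=i\sum_jg_j(1-q_j)\left(\frac{a_j}{r+q_j}-\frac{a_j^\dag}{1+rq_j}\right).
\]
By (\ref{kms}), $X_r\Phi+r\Phi X_r=\Phi'$. (Equations of this type underlie the monotone metrics of \cite{lesniewski}.) The $2k$ coefficient functions of $r$ are linearly independent, because their poles $-q_j$ and $-1/q_j$ are distinct, with a constant function arising if $q_j=0$. So we can fix $2k$ values of $r$ for which the $X_r$ span all linear operators.

For such an $X=X_r$, put $\tilde X=X\Pi$. Expanding the squares gives
\begin{align*}
\delta(\map N)&:=\|(\tilde XV-VX)\sqrt\Phi\|_2^2+r\|(\tilde X^\dag V-VX^\dag)\sqrt\Phi\|_2^2\\
&=\Tr[(\tilde X^\dag\tilde X+r\tilde X\tilde X^\dag)\map N(\Phi)]-2\,{\rm Re}\Tr[\tilde X^\dag\map N(\Phi')]+\Tr[(X^\dag X+rXX^\dag)\Phi].
\end{align*}
The first line and (\ref{cutoff}) show that $\delta({\rm id})=O(\eps)$. The second line and (\ref{derivative}) show that $\delta(\map N)-\delta({\rm id})=\tO(\eps)$. By linearity, for every fixed linear $X$,
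\begin{align}\label{commute}
\|(X\Pi V-VX)\sqrt\Phi\|_2=\tO(\sqrt\eps).
\end{align}

\smallskip
\noindent{\em Step 2: the environment decouples.}
Let $Z=\Pi V\sqrt\Phi$. Then $\|Z-V\sqrt\Phi\|_2^2=\Tr[(I-\Pi)\map N(\Phi)]=O(\eps)$. Writing $X=\Pi X+(I-\Pi)X$ and using (\ref{cutoff}), we see that $ZX$ is within $\tO(\sqrt\eps)$ of $V\sqrt\Phi X$. By (\ref{commute}), $XZ$ is within $\tO(\sqrt\eps)$ of $VX\sqrt\Phi$. In view of (\ref{kms}), the right side of (\ref{gap}) with $\kappa_j=\sqrt{q_j}$ is then $\tO(\eps)$. Normalizing $e'$ proves (\ref{rigid1}). We choose the phase of $e$ so that $\Tr[K\Phi]\ge0$, which can only decrease the left side of (\ref{rigid1}).

Let $R:=V-I\otimes|e\>$. From the identity
\[
RX\sqrt\Phi=(VX-X\Pi V)\sqrt\Phi+X\Pi R\sqrt\Phi-X(I-\Pi)\sqrt\Phi\otimes|e\>
\]
we obtain, for $X=I$ and for every fixed linear $X$,
\begin{align}\label{R}
\|RX\sqrt\Phi\|_2=\tO(\sqrt\eps).
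\end{align}

\smallskip
\noindent{\em Step 3: from $\sqrt\eps$ to $\eps$.}
Let $J:=K-I$ and $\map J(Z):=JZ+ZJ^\dag$. Then
\[
S:=R^\dag R=-(J+J^\dag),\qquad\map N(Z)=Z+\map J(Z)+\Tr_{\rm env}[RZR^\dag].
\]
For $Z=\Phi$ and $Z=\Phi'$, the last term has trace norm $\tO(\eps)$ by (\ref{R}). Hence $\|\map J(\Phi)\|_2$ and $\|\map J(\Phi')\|_2$ are $\tO(\eps)$. Eq.~(\ref{R}) also gives $\|\sqrt\Phi\,[S,X]\sqrt\Phi\|_2=\tO(\eps)$ for linear $X$.

For $X=X_r$, the following identity holds entrywise in the number basis:
\begin{align}\label{identity}
[J,X]\Phi+r\Phi[J,X]=\map J(\Phi')-X\map J(\Phi)-r\map J(\Phi)X-r\Phi[S,X].
\end{align}
Compressed to the range of $\Pi$, the first three terms on the right have Hilbert--Schmidt norm $\tO(\eps)$. Let $\phi_i$ be the diagonal entries of $\Phi$. Multiply entry $(i,i')$ of (\ref{identity}) by $\sqrt{\phi_i\phi_{i'}}/(\phi_{i'}+r\phi_i)$, read as $0$ if $\phi_i=\phi_{i'}=0$. This factor is at most $1/(2\sqrt r)$. The left side becomes $\sqrt\Phi\,[J,X]\sqrt\Phi$, and the last term becomes entrywise dominated by $\sqrt\Phi\,[S,X]\sqrt\Phi$. The entries of $\sqrt\Phi\,[J,X]\sqrt\Phi$ outside the range of $\Pi$ contribute $O(\eps^2)$, by (\ref{cutoff}) and $\|J\|\le2$. We conclude that
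\[
\|\sqrt\Phi\,[J,X]\sqrt\Phi\|_2=\tO(\eps)
\]
for $X=X_r$, and hence for every fixed linear $X$.

Now let $Y:=\sqrt\Phi\,J\sqrt\Phi$. By (\ref{kms}),
\[
a_jY-q_jYa_j=-\sqrt{q_j}\sqrt\Phi\,[J,a_j]\sqrt\Phi,\qquad Ya_j^\dag-q_ja_j^\dag Y=\sqrt{q_j}\sqrt\Phi\,[J,a_j^\dag]\sqrt\Phi .
\]
So (\ref{gap}) with $\kappa_j=q_j$ gives $\|Y-z\Phi\|_2=\tO(\eps)$ for some scalar $z$. By the choice of phase, $\Tr Y=-\frac12\|R\sqrt\Phi\|_2^2=\tO(\eps)$. Taking the trace of $\Pi(Y-z\Phi)$ and using (\ref{cutoff}) yields $z=\tO(\eps)$. Thus $\|Y\|_2=\tO(\eps)$.

Consider the entry $J_{ii'}\phi_{i'}$ of $J\Phi$. If $\phi_{i'}\le\phi_i$, its modulus is at most $|Y_{ii'}|$. Otherwise we write it as $\map J(\Phi)_{ii'}-\phi_i\overline{J_{i'i}}$, whose modulus is at most $|\map J(\Phi)_{ii'}|+|Y_{i'i}|$. Therefore $\|(K-I)\Phi\|_2=\tO(\eps)$.

\smallskip
\noindent{\em Step 4: one vector serves for all $u$.}
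Steps 1--3 apply around every $|u|\le U$. They give unit vectors $e_u$, with $e_0=e$, such that
\[
V\Phi_u=\Phi_u\otimes|e_u\>+R_u,\qquad\|R_u\|_2=\tO(\sqrt\eps),\qquad\|\<e_u|R_u\|_2=\tO(\eps).
\]
Since $V$ preserves the Hilbert--Schmidt product of $\Phi_u$ and $\Phi_w$,
\[
\Tr[\Phi_u\Phi_w]\,|1-\<e_u|e_w\>|=\tO\left(\eps+\sqrt\eps\,\|e_u-e_w\|\right).
\]
For $|u-w|\le1$ the trace is bounded below, and $\|e_u-e_w\|^2\le2|1-\<e_u|e_w\>|$. It follows that $\|e_u-e_w\|=\tO(\sqrt\eps)$ and $|1-\<e_u|e_w\>|=\tO(\eps)$.

Join $0$ to $u$ by at most $1+|u|$ such steps. Then $\|e_0-e_w\|=\tO((1+|u|)\sqrt\eps)$ along the chain, and each step from $w$ to $w'$ satisfies
\[
\<e_0|e_{w'}-e_w\>=(\<e_w|e_{w'}\>-1)+\<e_0-e_w|e_{w'}-e_w\>=\tO((1+|u|)\eps).
\]
Summing gives $\<e_0|e_u\>-1=\tO((1+u^2)\eps)$. Eq.~(\ref{rigid2}) now follows from
\[
(K-I)\Phi_u=(\<e_0|e_u\>-1)\Phi_u+\<e_u|R_u+\<e_0-e_u|R_u.\qedhere
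\]
\end{proof}

Rigidity forces the channel to preserve almost the whole region kept by our compressor.

\begin{Lemma}\label{lem-test}
Fix $\gamma\in(0,1/3)$, and let $U=\eps^{-\gamma}$ and $E=(2-6\gamma)\Lambda$. There is a state $\tau$, independent of $\map N$ and supported on a bounded range of $G$, such that
\begin{align}\label{flat}
\int_{\mathbb R}\tau_u\,du\le\frac{2\pi}{\Vol(E)}\,I
\end{align}
and, in the situation of Lemma~\ref{lem-rigid}, $\|V\sqrt\tau-\sqrt\tau\otimes|e\>\|_2=o(1)$ uniformly in $\map N$.
\end{Lemma}

\begin{proof}
Fix a smooth normalized wave function $\chi$ supported in $[-1,1]$. Let $\tau$ be the uniform mixture of the vectors $\varphi=\chi(y-y_0)|m\>$ over the region $h(y_0,m)\le E$. As in (\ref{twirl}), $\int\tau_u\,du$ is multiplication by $2\pi$ times the density of $(y,m)$ in $\tau$. This density is at most $1/\Vol(E)$, which proves (\ref{flat}). Since $\|V\sqrt\tau-\sqrt\tau\otimes|e\>\|_2^2=2-2\,{\rm Re}\Tr[K\tau]$, it remains to show that $\|(K-I)\varphi\|=o(1)$ uniformly in $\varphi$.

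Let $\psi=\varphi/(2\pi f)$. On the support of $\varphi$ we have $1/f\le e^{E+O(\sqrt\Lambda)}$. So (\ref{twirl}) gives
\[
\varphi=\int\Psi_u\psi\,du,\qquad\int\|\sqrt{\Psi_u}\,\psi\|^2du=\<\psi|\varphi\>\le e^{E+O(\sqrt\Lambda)}.
\]
Moreover $\|Q^N\psi\|=\|\partial_y^N\psi\|=O(\eps^{-2})$ for each fixed $N\ge0$. Splitting $\psi$ at $|Q|=|u|/2$, and recalling that $Q$ is Gaussian around $u$ in $\Psi_u$, we get $\|\sqrt{\Psi_u}\,\psi\|=O(\eps^{-2}|u|^{-N})$. We use this bound for $|u|>U$. For $|u|\le U$ we use (\ref{rigid2}) and the Cauchy--Schwarz inequality. For $N$ large,
\begin{align*}
\|(K-I)\varphi\|&\le\int\|(K-I)\sqrt{\Psi_u}\|\,\|\sqrt{\Psi_u}\,\psi\|\,du\\
&\le\tO\left(\eps\,U^{5/2}e^{E/2+O(\sqrt\Lambda)}\right)+O\left(\eps^{-2}U^{1-N}\right)\le\eps^{\gamma/2-o(1)}.\qedhere
\end{align*}
\end{proof}

We convert these lemmas into memory bounds through the entanglement fidelity $F(\map N,\tau)=\sum_a|\Tr[K_a\tau]|^2$ \cite{schumacher}, where the $K_a$ are Kraus operators of $\map N$. It is linear in $\map N$, and it equals the squared norm of the environment vector $\Tr_{\rm modes}[V\tau]$. If $\map A$ is a channel into a memory and $\map B$ is a completely positive map out of it, then
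\begin{align}\label{fidelity}
F(\map B\circ\map A,\tau)\le\Tr[\tau\,\map B(I)].
\end{align}
This follows by summing $|\Tr[B_bA_a\tau]|^2\le\|\sqrt\tau B_b\|_2^2\,\|A_a\sqrt\tau\|_2^2$ over the Kraus operators of the two maps.

\medskip
\noindent{\bf Total memory.}
Let $(\map E,\map D)$ be any compressor with error at most $\eps$ and memory dimension $M$. Let $\map T_i,\map S_i$ be the channels of Lemma~\ref{lem-lan}, rotated to the centre $t_i$ of the $i$-th cell. Let $\{O_i\}$ be the POVM that estimates $t$ from all $n$ copies and reports the cell of the estimate. Take $\gamma$, $U$, $E$ and $\tau$ as in Lemma~\ref{lem-test}. Choose a state $\sigma_\infty$ supported on values of $G$ outside the range of $\tau$, so that it is orthogonal to every $\tau_u$. Define
\[
\map T_i'(Z):=\map T_i\left(\sqrt{O_i}\,Z\sqrt{O_i}\right)+\Tr[(I-O_i)Z]\,\sigma_\infty,\qquad\map N_i:=\map T_i'\circ\map D\circ\map E\circ\map S_i .
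\]
For $|u|\le W-\Lambda$ and $t=t_i+u/\sqrt n$, Eq.~(\ref{estimate}) shows that the outcome $i$ has probability $1-e^{-\Omega(\Lambda^2)}$ on $\rho_t^{\otimes n}$. By the gentle measurement lemma, $\map T'_i$ and $\map T_i$ agree on this state up to $o(\eps)$. Hence
\begin{align}\label{local}
\|\map N_i(\Phi_u)-\Phi_u\|_1\le2\eps+o(\eps)\le3\eps\qquad(|u|\le W-\Lambda).
\end{align}
Lemmas~\ref{lem-rigid} and~\ref{lem-test} thus apply around every $|u|\le W-2U$, and give $F(\map N_i,\tau_u)\ge1-o(1)$. We integrate over $u$, note that $U=o(W)$, and use (\ref{fidelity}) and (\ref{flat}):
\[
(1-o(1))\,2W\le\int\Tr[\tau_u\,\map T_i'\circ\map D(I)]\,du\le\frac{2\pi}{\Vol(E)}\Tr[O_i\,\map D(I)].
\]
As in \cite{clocks}, we finish with the identity $\sum_i\Tr[O_i\map D(I)]=M$. Summing over the $T\sqrt n/(2W)$ cells gives
\[
M\ge(1-o(1))\frac{T\sqrt n}{2\pi}\Vol((2-6\gamma)\Lambda).
\]
Since $\gamma$ is arbitrary, Eq.~(\ref{volume}) completes the proof of (\ref{total}).

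\medskip
\noindent{\bf Quantum memory.}
Suppose that the quantum register has dimension $M'$. Whatever the size of the classical register, $\map N_i$ then has Kraus operators $K_a$ of rank at most $M'$. For any state $\sigma$, the Cauchy--Schwarz inequality gives $|\Tr[K_a\sigma]|^2\le M'\|\sigma\|\Tr[K_a\sigma K_a^\dag]$. Thus $F(\map N_i,\sigma)\le M'\|\sigma\|$.

Take $U=\eps^{-1/2}\Lambda^{-c}$, with the constant $c$ so large that the right side of (\ref{rigid2}) is $o(1)$. Let $\sigma=(2U)^{-1}\int_{-U}^U\Psi_u\,du$. By (\ref{local}) and Lemma~\ref{lem-rigid}, $F(\map N_i,\sigma)\ge|\Tr[K\sigma]|^2=1-o(1)$. By (\ref{twirl}), $\|\sigma\|=O(1/U)$. Hence $M'=\Omega(\eps^{-1/2}\Lambda^{-c})$. This proves (\ref{quantum}) and completes the proof of Theorem~\ref{thm1}.

\medskip
\noindent{\bf Unknown spectrum.}
Choose $\Omega((\sqrt n/W)^d)$ disjoint parameter cells, each the product of a time cell and an ellipsoid $\{|x|\le W\}\subset\set L$ around a reference point. Let $O_i$ correspond to the estimate of $(t,\lambda)$ falling in the $i$-th cell, so that $\sum_iO_i\le I$. Define $\map N_i$ as before, with $\gamma=1/6$, and let $\sigma_\infty$ be accompanied by a classical output of law $\map G_0$. Now $\map N_i$ also has a classical input $z$ and a classical output $z'$. It preserves $\map G_x\otimes\Phi_u$ within $3\eps$ for $|x|,|u|\le3W/4$. Fix $x_0$ and $u$ with $|x_0|,|u|\le W/2$.

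We first show that $z'$ must be close to $z$. Feed in $\Phi_u$, draw $x$ from $\map G_{x_0}$, and then draw $z$ from $\map G_x$. The laws of $(x,z)$ and $(x,z')$ differ by $O(\eps)$ in total variation. For a vector $\kappa$ with $|\kappa|\le1$, let
\[
\varphi(x):=e^{2i\kappa\cdot x},\qquad\psi(z):=\mathbb E[\varphi(x)\,|\,z]=e^{i\kappa\cdot(z+x_0)-|\kappa|^2}.
\]
Since $x$ and $z'$ are independent given $z$, and both functions are bounded,
\[
\mathbb E|\psi(z)-\psi(z')|^2=\mathbb E|\varphi(x)-\psi(z')|^2-\mathbb E|\varphi(x)-\psi(z)|^2=O(\eps).
\]
Thus $\mathbb E[1-\cos(\kappa\cdot(z'-z))]=O(\eps)$. Averaging over $\kappa$ in the unit ball gives $\mathbb E\min\{1,|z'-z|^2\}=O(\eps)$. The marginal law of $z$ dominates $2^{-(d-1)/2}\map G_{x_0}$, so the same bound holds when $z$ is drawn from $\map G_{x_0}$. By Markov's inequality, we then have $|z'-z|\le\Delta$ with probability at least $1/2$, where now $\Delta=c\sqrt\eps$ with a large constant $c$.

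Drawing $z$ from $\map G_{x_0}$ and discarding $z'$ defines a channel on the modes. Split it as $\map N^{\rm near}+\map N^{\rm far}$ according to whether $|z'-z|\le\Delta$, and dilate it by $V=V^{\rm near}\oplus V^{\rm far}$. Apply Lemma~\ref{lem-rigid} around $u$. By (\ref{rigid1}) and the preceding paragraph, the near component of $e$ has squared norm at least $1/2-o(1)$. By Lemma~\ref{lem-test}, $F(\map N^{\rm near},\tau_u)\ge1/2-o(1)$.

Let $w_i(z')$ be the operator-valued density of $\map T_i'\circ\map D(I)$. Applying (\ref{fidelity}) for each value of $z$, we obtain
\[
\frac12-o(1)\le\int\map G_{x_0}(dz)\int_{|z'-z|\le\Delta}\Tr[\tau_u\,w_i(z')]\,dz' .
\]
We integrate over $|x_0|,|u|\le W/2$, extend the integrals on the right to all $x_0$ and $u$, and use (\ref{flat}). This gives
\[
\Tr[O_i\map D(I)]=\Omega\left(W^d\,\Delta^{-(d-1)}\Lambda^{k-1/2}\right).
\]
Summing over the cells yields $M=\Omega(n^{d/2}\eps^{-(d-1)/2}\Lambda^{k-1/2})$, which completes the proof of Theorem~\ref{thm2}.

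\section{Conclusion.}

We have determined the memory cost of finite-dimensional clocks with a known initial state through its additive constant. This sharpens the qubit result of \cite{clocks} and answers the finite-dimensional part of the question raised there. Time and spectrum each cost $(1/2)\log n$ per parameter, but they respond very differently to the required accuracy. For time, the extra cost is doubly logarithmic in $1/\eps$, whereas each unknown eigenvalue adds $(1/2)\log(1/\eps)$.

Our results do not cover errors below $n^{-1/6}$, a threshold that comes from Lemma~\ref{lem-lan} and that we have not optimized. The additive constant in Theorem~\ref{thm2} also remains open, as does the case of infinite-dimensional clocks, where $k$ can be infinite.

\end{document}
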